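\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Ball}{Ball}

\title{Fully-Dynamic Metric TSP with Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully-dynamic metric TSP, points of a metric space are inserted and deleted, and the at most $n$ current points must be kept in an array with a small sum of distances between consecutive points. On the line this is fully-dynamic sorting, for which Azar, Bhore, Dey, Panigrahi, Vardi and Zhang obtained competitive ratio $O(\log^2 n)$ with $O(\log^4 n)$ amortized recourse in $n$ cells. They asked whether the recourse can be made worst-case, and whether general metrics can be handled. We answer both questions together, with the optimal competitive ratio. Our algorithms are deterministic and work in every metric space.
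\begin{enumerate}
\item With exactly $n$ cells and worst-case recourse $\rho$, where $\log^8 n\le\rho\le n$, we achieve ratio $O(\log n/\log\rho)$. This is optimal even on the line, and even if randomization and amortization are allowed. In particular, the best ratio with poly-logarithmic recourse is $\Theta(\log n/\log\log n)$.
\item With $(1+\eps)n$ cells, we achieve ratio $O(1)$ with $O(\log^5 n)$ worst-case recourse.
\item Both results use a fully-dynamic tour that is $O(1)$-competitive and changes the relative position of only $O(\log^3 n)$ points in each update.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Storing a changing set of points so that neighbors in memory are close to each other is a basic layout problem. Suppose that up to $n$ items, each located at a point of a metric space, are kept in an array. Items are inserted and deleted online. The cost of the array is the sum of distances between consecutive items, and we want it to stay close to the length of the shortest path through the current items. We may move stored items to achieve this. The number moved in an update is its \emph{recourse}.

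With insertions only and no recourse, this is \emph{online sorting} on the line~\cite{AABK23} and \emph{online metric TSP} in general~\cite{ABBKK24}. In an array of $n$ cells, both have competitive ratio $\Theta(\sqrt n)$~\cite{AABK23,ABBKK24,Ber25}. Azar et al.~\cite{ABDPVZ26} recently introduced deletions and recourse. For the line, they achieved ratio $O(\log^2 n)$ with $O(\log^4 n)$ amortized recourse. Their structure depends on the order of the real numbers, and a single update may rebuild the whole array. They left open the optimal tradeoff, worst-case recourse, and the extension to metric TSP. These three problems combine into one:
\begin{quote}
\emph{What is the best competitive ratio in a general metric space if every single update may move only a few items?}
\end{quote}

\subsection{Our Results}

\paragraph{Arrays with exactly $n$ cells.}
Our main result is the following.

\begin{theorem}\label{thm:main}
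For every integer $2\le B\le n$, there is a deterministic algorithm for fully-dynamic metric TSP in an array of $n$ cells with competitive ratio $O(\log n/\log B)$ and worst-case recourse $O(B\log^7 n)$. On the line, the worst-case recourse is $O(B\log^4 n)$.
\end{theorem}

On the line, $B=2$ gives ratio $O(\log n)$ with $O(\log^4 n)$ worst-case recourse. This strengthens the main theorem of~\cite{ABDPVZ26} in both the ratio and the type of recourse bound. A short argument shows that the ratio in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:lower}
Let $C,\rho\ge1$. If a possibly randomized algorithm for fully-dynamic sorting in $n$ cells is $C$-competitive with amortized recourse $\rho$ against an oblivious adversary, then $C\log(2C\rho)=\Omega(\log n)$.
\end{theorem}

\begin{corollary}\label{cor:tight}
For $\log^8 n\le\rho\le n$, the optimal competitive ratio with $n$ cells and recourse $\rho$ is $\Theta(\log n/\log\rho)$. This holds on the line and in general metrics, for worst-case and amortized recourse, and for deterministic and randomized algorithms.
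\end{corollary}

\paragraph{Arrays with extra space.}
A small amount of extra space makes the ratio constant.

\begin{theorem}\label{thm:space}
For every fixed $\eps>0$, there is a deterministic algorithm for fully-dynamic metric TSP in $\lceil(1+\eps)n\rceil$ cells with competitive ratio $O(1)$, independent of $\eps$, and worst-case recourse $O(\log^5 n)$.
\end{theorem}

For comparison, the bound in~\cite{ABDPVZ26} for this amount of space is amortized and is restricted to the line with a known range of values.

\paragraph{Fully-dynamic tours.}
The metric enters only through the next theorem. Here the items are kept in a list, and a \emph{relocation} takes one item out of the list and puts it back elsewhere.

\begin{theorem}\label{thm:list}
There is a deterministic algorithm that maintains an $O(1)$-competitive list of at most $n$ items in any metric space, with $O(\log^3 n)$ relocations per insertion or deletion in the worst case.
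\end{theorem}

Relocations are necessary here. Without them the problem contains universal TSP, which has an $\Omega(\log n)$ lower bound~\cite{GKSS10}.

\subsection{Our Techniques}

\paragraph{Storing a list in a full array.}
Worst-case list labeling~\cite{Wil92} reduces this task to storing a subset of a fixed universe. We give a layout, the \emph{overlay tree}, that depends only on the current subset, so nothing is ever rebuilt. Its basic tool is a map that slides an array of changing length through memory by assigning cells greedily within residue classes. This map descends from rotated lists~\cite{MS80,Fre83}. Applying it at every node of a tree would lose a logarithmic factor per level. We instead lay the children of a node on top of one another and slide only the parts that collide. A potential function then shows that each level adds only a constant to the ratio.

\paragraph{Deletions in a metric space.}
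We feed the items to an insertion-only algorithm in layers of geometrically decreasing size, as in the logarithmic method~\cite{BS80}. A deleted item remains in its layer until that layer is replaced. Items in sparse parts of the metric are confined to the small layers, which keeps the deleted items cheap. Layers cannot be rebuilt independently in the background as in~\cite{OvL81}, because each depends on all larger ones. We therefore run two copies on shifted schedules, an instance of the shifted-grid trick (see~\cite{Oki92}). Each item moves to one copy shortly before its place in the other disappears.

This reduction treats the insertion-only algorithm as a black box. The classical algorithms of~\cite{RSL77} would give the metric bounds above with an extra factor $O(\log n)$ in the ratio. To avoid this loss, we supply a subroutine with constant ratio and prove its guarantee in full. Its analysis borrows from the analyst's traveling salesman theorem~\cite{Jon90,DS21} the idea that a short curve is nearly straight at most places and scales.

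\paragraph{The lower bound.}
As in~\cite{ABDPVZ26}, the adversary replaces equally spaced values by copies of $1$. Our order of replacement is fixed in advance, and any $T$ consecutive deletions are evenly spread. This forces a constant amount of cost in edges of length roughly $1/T$, for each of many well-separated values of $T$.

\subsection{Related Work}

\paragraph{Online metric TSP.}
With $(1+\eps)n$ cells, insertions only and no recourse, ratio $O(\log^3 n/\eps)$ is achievable~\cite{APV26,AABKKT26}, and no deterministic algorithm has constant ratio~\cite{APV26}. With unlimited space, the bound $O(\log n)$ goes back to~\cite{RSL77}; see~\cite{APV26} for a discussion.

\paragraph{Recourse for trees and tours.}
Constant ratios with few \emph{edge} changes are known for online spanning trees and tours~\cite{MSVW16}, for online Steiner trees~\cite{GGK16}, and, in the amortized sense, for fully-dynamic Steiner trees~\cite{GK14}. These results do not apply to arrays, since changing two edges of a tour can reverse the order of $\Omega(n)$ items.

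\paragraph{List labeling.}
List labeling~\cite{IKR81} keeps a list in exact order in an array with spare cells. We use its worst-case solution~\cite{Wil92}. When the array is full, it supplies only virtual positions.

\subsection{Organization of the Paper}

Section~\ref{sec:intuition} explains the idea behind the layout, and Section~\ref{sec:overlay} constructs it. Section~\ref{sec:tours} gives the reduction from fully-dynamic to insertion-only tours. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:insertion} gives the insertion-only subroutine, with one proof deferred to the appendix. Section~\ref{sec:together} combines these parts.

\section{Preliminaries}

Each item has a location in a metric space with distance $d$, and several items may share a location. The algorithm can query the distance between any two items that have arrived, including deleted ones. An item is \emph{active} from its insertion until its deletion. We start with no items, and at most $n$ are active at any time.

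The cost of a list is the sum of distances between consecutive items. The cost of an array is the cost of the list obtained by ignoring empty cells. For a set $S$, let $\OPT(S)$ be the minimum cost of a list of $S$, and let $\TSP(S)$ be the length of a shortest closed tour. Both are monotone in $S$, and $\OPT(S)\le\TSP(S)\le2\OPT(S)$. An algorithm is $C$-competitive if after every update its cost is at most $C\cdot\OPT(S)$, where $S$ is the active set.

The recourse of an update is the number of stored items that change cells. Worst-case recourse is the maximum over updates, and amortized recourse is the average. For randomized algorithms we take expectations. An update of a list makes at most $r$ relocations if all but $r$ of the items present both before and after it keep their relative order.

Following~\cite{ABDPVZ26}, we control cost by counting crossings. A \emph{cut} of a list splits it into a prefix and a suffix. An array holding the same items \emph{crosses} the cut once for each pair of consecutive items on opposite sides.

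\begin{lemma}\label{lem:cross}
If an array crosses every cut of a list $L$ at most $C$ times, then its cost is at most $C\cdot\cost(L)$.
\end{lemma}
\begin{proof}
Bound the distance between two consecutive items of the array by the length of the part of $L$ between them. Each edge of $L$ is counted once per crossing of the cut at that edge.
\end{proof}

We use one published result.

\begin{theorem}[Willard~\cite{Wil92}]\label{thm:willard}
For every fixed $\eps>0$, a list of at most $n$ items can be kept in list order in an array of $\lceil(1+\eps)n\rceil$ cells by a deterministic algorithm that moves $O(\log^2 n)$ items per insertion or deletion in the worst case.
\end{theorem}

We also use the following elementary fact. It holds because, among three intervals through a common point, one lies in the union of the other two.

\begin{fact}\label{fact:cover}
Every finite family of intervals, or of proper arcs of a circle, has a subfamily with the same union that covers no point three times.
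\end{fact}

\section{Intuition: Sliding an Array}\label{sec:intuition}

Suppose that two arrays are stored one after the other without a gap. When the first grows by one cell, the second must slide to the right. If the second has a fixed length $s$, we can store its entry $i$ in the available cell congruent to $i$ modulo $s$. Sliding then moves one entry. The result is a rotation of the original order, so it adds only $O(1)$ crossings to each cut.

This fails when $s$ changes too, because the modulus changes. We therefore let the modulus depend on the index: an index $i$ with $2^k\le i<2^{k+1}$ asks only for a cell congruent to $i$ modulo $2^k$. The more demanding indices choose first. For $s=8$, sliding from cells $3,\dots,10$ to cells $4,\dots,11$ looks as follows.
\[
\begin{array}{l|ccccccccc}
\text{cell}&3&4&5&6&7&8&9&10&11\\\hline
\text{index before}&7&4&5&6&3&2&1&0&\\
\text{index after}&&4&5&6&7&2&3&1&0
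\end{array}
\]
In general, $O(1)$ entries move for each $k$, whether the position or the length changes.

Now build a binary tree over the list, and let each node concatenate the arrays of its children in this way. A cut may gain $O(\log n)$ crossings at each node, one batch for each $k$, for a total of $O(\log^2 n)$. The gain is $O(1)$ if the existing crossings occur at only $O(1)$ values of $k$. The construction below ensures this in an amortized sense, however unbalanced the tree is.

\section{Overlay Trees}\label{sec:overlay}

This section proves the following.

\begin{lemma}\label{lem:layout}
For every integer $2\le B\le n$, a list of at most $n$ items can be stored deterministically in a prefix of an array, without gaps, so that every cut is crossed $O(\log n/\log B)$ times. Each insertion or deletion in the list moves $O(B\log^4 n)$ items in the worst case.
\end{lemma}

Intervals in this section consist of integers, and arrays are indexed from $0$. For $k\ge0$, \emph{scale $k$} is the interval $[2^k,2^{k+1})$. A \emph{change point} of a two-colored sequence $\chi$ is an index $i$ with $\chi(i-1)\ne\chi(i)$. Let $\kappa(\chi)$ be the number of change points, and let $\mu(\chi)$ be the number of scales that contain a change point.

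\subsection{The Sliding Map}

For $a,s\ge0$, we define a bijection $\sigma_{a,s}$ from the indices $[0,s)$ to the cells $[a,a+s)$. Process the scales from largest to smallest. Each index $i<s$ in scale $k$ takes the smallest free cell congruent to $i$ modulo $2^k$. Indices in one scale have distinct residues, so they do not compete. Finally, index $0$ takes the one remaining cell.

Let $F_k$ be the set of cells still free once all indices $i\ge2^k$ have been placed. Thus $F_k=[a,a+s)$ when $2^k\ge s$.

\begin{claim}\label{cl:defined}
Every index finds a cell. Moreover, $F_k$ contains at most two cells in each residue class modulo $2^k$.
\end{claim}
\begin{proof}
Fix a class modulo $2^k$. The intervals $[0,s)$ and $[a,a+s)$ have equal length, so their numbers of members of this class differ by at most one. Every index in scale $k$ or higher takes a cell in its own class. Hence, both before and after scale $k$ is processed, the numbers of free cells and of unplaced indices in the class differ by at most one.

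If the class contains an index $i<s$ of scale $k$, then $i$ and $i-2^k$ are both unplaced beforehand, so a cell is free. Afterwards the class has at most one unplaced index, and so at most two free cells.
\end{proof}

A \emph{boundary} of a set $F$ is an integer $c$ such that exactly one of $c-1$ and $c$ lies in $F$.

\begin{claim}\label{cl:pieces}
The set $F_k$ has at most $16$ boundaries. The indices of scale $k$ split into at most four intervals, on each of which $\sigma_{a,s}$ is a translation.
\end{claim}
\begin{proof}
Call an integer \emph{$k$-special} if it is congruent to $0$, $s$, $a$ or $a+s$ modulo $2^k$. We show by downward induction that all boundaries of $F_k$ are $k$-special. This is clear when $2^k\ge s$.

Otherwise, let $c$ not be $k$-special, and consider classes modulo $2^k$. No member of the class of $c$ is $(k+1)$-special, so none is a boundary of $F_{k+1}$. The cells of $F_{k+1}$ in the class of $c$ are therefore obtained by adding $1$ to those in the class of $c-1$. The indices being placed form the interval $[2^k,\min\{s,2^{k+1}\})$, whose boundaries are $k$-special. So for $i\equiv c$, this interval contains $i$ if and only if it contains $i-1$, and in that case $\sigma_{a,s}(i)=\sigma_{a,s}(i-1)+1$. The two classes thus lose corresponding cells or no cells, and $c$ is not a boundary of $F_k$.

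Every maximal interval of $F_k$ starts at a $k$-special cell, and by Claim~\ref{cl:defined} there are at most eight such cells in $F_k$. For the second assertion, start a new interval at each $k$-special index of scale $k$.
\end{proof}

\begin{lemma}\label{lem:slide}
The map $\sigma_{a,s}$ has the following properties.
\begin{enumerate}[(a)]
\item Increasing $a$ or $s$ by one changes the images of $O(\log(s+2))$ indices.
\item If a two-colored sequence $\chi$ on $[0,s)$ is rearranged by $\sigma_{a,s}$, the result has at most $\kappa(\chi)+24\mu(\chi)$ change points.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Run the two greedy processes side by side, and consider the symmetric difference of their sets of free cells. Placing a common index does not enlarge it. Indeed, if the two processes take different cells, then the smaller cell was in the symmetric difference and leaves it, while only the larger cell can enter it.

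If $a$ increases, the symmetric difference initially has size at most two. If $s$ increases, it initially has size one, and the extra index adds at most one. So its size never exceeds two. A common index receives different cells only if its residue class meets the symmetric difference. This happens to at most two indices per scale, and possibly to index $0$.

(b) Suppose that cells $c-1$ and $c$ receive indices $i'$ and $i$ of different colors. At most $\kappa(\chi)$ such pairs have $i=i'+1$. For any other pair, $\chi$ has a change point $t$ with $\min\{i,i'\}<t\le\max\{i,i'\}$. Charge the pair to the scale $k$ of $t$.

If $i$ or $i'$ lies in scale $k$, then the pair is at an end of one of the four translated intervals of Claim~\ref{cl:pieces}. There are at most eight such pairs. Otherwise, one index is below $2^k$ and the other is at least $2^{k+1}$, so $c$ is a boundary of $F_k$. There are at most $16$ such pairs. Each scale containing a change point is thus charged at most $24$ times.
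\end{proof}

\subsection{Description of the Overlay Tree}

Let $X\subseteq[0,B^H)$ be a set of at most $n$ \emph{labels}. Consider the complete $B$-ary tree of height $H$ whose leaves are the elements of $[0,B^H)$ in order. For each node we define an array, without gaps, of the labels of $X$ below it. At a leaf this array has length $0$ or $1$.

Let the children of an internal node have arrays $A_1,\dots,A_B$ of lengths $c_1,\dots,c_B$. Put
\[
m_j=\max\{0,c_1,\dots,c_{j-1}\},\qquad m=m_{B+1},\qquad s_j=\min\{c_j,m_j\},\qquad a_j=m+\sum_{l<j}s_l .
\]
The array $A$ of the node is formed as follows.
\begin{itemize}
\item \textbf{Overlay.} An entry of $A_j$ with index $i\ge s_j$ keeps index $i$.
\item \textbf{Tail.} An entry of $A_j$ with index $i<s_j$ receives index $\sigma_{a_j,s_j}(i)$.
\end{itemize}
The overlay entries of $A_j$ fill $[m_j,m_{j+1})$, and these intervals partition $[0,m)$. The tail entries of $A_j$ fill $[a_j,a_j+s_j)$, and these intervals partition $[m,\sum_j c_j)$. So $A$ has no gaps or collisions. The layout of $X$ is the array of the root.

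\subsection{Crossing Bound}

\begin{claim}\label{cl:crossing}
The layout of $X$ crosses every cut of the sorted order of $X$ at most $149H$ times.
\end{claim}
\begin{proof}
Color the labels \emph{low} or \emph{high} according to their side of the cut. For an array $A$, let $\Phi(A)=\kappa(A)+24\mu(A)$. At a leaf, $\Phi=0$. At an internal node, choose a child $j$ such that all labels in earlier children are low and all labels in later children are high. It suffices to show that $\Phi(A)\le\Phi(A_j)+149$.

The array $A$ consists of six consecutive parts, some possibly empty:
\[
\text{low}\ \mid\ \text{overlay of }A_j\ \mid\ \text{high}\ \mid\ \text{low}\ \mid\ \text{tail of }A_j\ \mid\ \text{high}.
\]
The five junctions are at $m_j$, $m_{j+1}$, $m$, $a_j$ and $a_j+s_j$. Let $\mu^-$ be the number of scales containing a change point of $A_j$ smaller than $s_j$. Define $\mu^+$ in the same way for change points larger than $s_j$. At most one scale is counted in both, so $\mu^-+\mu^+\le\mu(A_j)+1$.

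By Lemma~\ref{lem:slide}(b),
\[
\kappa(A)\le\kappa(A_j)+24\mu^-+5 .
\]
Change points inside the overlay of $A_j$ keep their indices, so they occupy $\mu^+$ scales. The first three junctions add at most three scales. Since $s_j\le m\le a_j$, the tail of $A_j$ and its two junctions lie in $[a_j,2a_j]$, which meets at most two scales. Hence
\[
\mu(A)\le\mu^++5 .
\]
Together, these give $\Phi(A)\le\kappa(A_j)+24(\mu^-+\mu^+)+125\le\Phi(A_j)+149$.
\end{proof}

\subsection{Recourse Bound}

\begin{claim}\label{cl:sensitivity}
Adding or removing one label changes the cells of $O(BH\log n)$ other labels.
\end{claim}
\begin{proof}
Only the $H$ ancestors of the label's leaf are affected. At each of them, one length $c_l$ changes by one. Then every $m_j$ and $s_j$ changes by at most one. Every $a_j$ changes by at most two, because $a_j=m-m_j+\sum_{l<j}c_l$. By Lemma~\ref{lem:slide}(a), the rule mapping the children's indices to the parent's indices changes on $O(B\log n)$ indices in total.

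A label gets a new index at this node only if its index in the child changed or the rule changed at that index. The number of displaced labels therefore grows additively, by $O(B\log n)$ per level.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Apply Theorem~\ref{thm:willard} to a virtual array of $2n$ cells, and use virtual positions as labels. Their order is the list order. Store each item in the cell that the overlay tree of height $H=\lceil\log_B(2n)\rceil$ assigns to its label. Claim~\ref{cl:crossing} gives the crossing bound.

One list operation relabels $O(\log^2 n)$ items, so it removes and adds $O(\log^2 n)$ labels. By Claim~\ref{cl:sensitivity}, it moves $O(BH\log^3 n)=O(B\log^4 n)$ items.
\end{proof}

\section{Fully-Dynamic Tours}\label{sec:tours}

An \emph{insertion algorithm of ratio $\alpha$} is a deterministic rule that maps each finite sequence of items to a list of those items, with two properties. Appending an item to the sequence does not change the relative order of the other items in the list. The cost of the list is at most $\alpha$ times the length of a shortest closed tour of its items.

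\begin{lemma}\label{lem:reduction}
Given an insertion algorithm of ratio $\alpha$, we can maintain an $(8\alpha+2)$-competitive list under insertions and deletions, deterministically and with $O(\log^3 n)$ relocations per update in the worst case.
\end{lemma}

Throughout this section, $n\ge2$, $H=\lceil\log_3 n\rceil$ and $\beta=10H^2+1$.

\subsection{Fragile Items}

Fix a set $S$ and an integer $1\le k\le3^H$. If $|S|\le\beta k$, every item of $S$ is \emph{$k$-fragile}. Otherwise, let $\delta_r(x)$ be the distance from $x$ to its $r$th nearest other item in $S$, and define the \emph{sparsity} of $x$ as
\[
\max_{1\le r\le k}\frac{\delta_r(x)}{r}.
\]
The $\beta k$ items of largest sparsity are $k$-fragile, with ties broken by arrival time. The next lemma says that the other items remain cheap to visit after any $k$ deletions.

\begin{lemma}\label{lem:fragile}
Let $D\subseteq S$ with $|D|\le k$, and let $G\subseteq D$ contain no $k$-fragile item. Then there is a forest of length at most $\TSP(S\setminus D)/(2H)$ that connects every item of $G$ to $S\setminus D$.
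\end{lemma}
\begin{proof}
We may assume $G\ne\emptyset$, so $|S|>\beta k$. Let $Y=S\setminus D$, and let $\varphi$ be the largest sparsity of an item that is not fragile.

We first show that
\begin{equation}\label{eq:tsp-lower}
\TSP(Y)\ge(\beta-1)k\varphi .
\end{equation}
Assume $\varphi>0$, and view an optimal tour of $Y$ as a circle. For each fragile $x\in Y$, there is an $r(x)\le k$ with $\delta_{r(x)}(x)\ge r(x)\varphi$. The open arc of radius $r(x)\varphi$ around $x$ then contains at most $r(x)$ items of $Y$. It is a proper arc, since $|Y|>k$. Choose a subfamily of these arcs by Fact~\ref{fact:cover}. It covers at least $(\beta-1)k$ fragile items, so $\sum r(x)\ge(\beta-1)k$ over the subfamily. Its total length $2\varphi\sum r(x)$ is at most $2\TSP(Y)$. This proves~\eqref{eq:tsp-lower}.

Now order $G$ as $g_1,g_2,\dots$, where $g_i$ is a remaining item farthest from $Y\cup\{g_1,\dots,g_{i-1}\}$. Join $g_i$ to its nearest item in that set, and let $\ell_i$ be the length of this edge. These lengths are nonincreasing. If $\ell_i>0$, the open balls of radius $\ell_i/2$ around $g_1,\dots,g_i$ are disjoint and avoid $Y$. One of them thus contains exactly $r$ items of $S$ for some $1\le r\le k/i$. Its center is not fragile, so $\ell_i/2\le r\varphi\le k\varphi/i$. By~\eqref{eq:tsp-lower}, the forest has length at most
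\[
2k\varphi(1+\ln k)\le\frac{2(1+H\ln3)}{10H^2}\TSP(Y)\le\frac{\TSP(Y)}{2H}.\qedhere
\]
\end{proof}

\subsection{Description of the Two Stacks}

We keep two sequences of \emph{entries}, called stack $0$ and stack $1$. Each stack is divided into layers $H,H-1,\dots,0$, in this order, and all layers are initially empty. Every active item has exactly one entry in each stack. An entry whose item has been deleted is a \emph{ghost}. Applying the insertion algorithm to a stack gives a list of all its entries, including ghosts.

Number the updates $t=1,2,\dots$. For $0\le j\le H$, time $t$ is a \emph{level-$j$ time} of stack $p\in\{0,1\}$ if
\[
t\equiv p\cdot\frac{3^j-1}{2}\pmod{3^j}.
\]
A level-$j$ time of a stack is also a level-$i$ time of that stack for all $i<j$. For $i\ge1$, a level-$i$ time of one stack is at distance at least $(3^i-1)/2\ge3^{i-1}$ from every level-$i$ time of the other.

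\paragraph{Rebuilding a stack.}
After update $t$, let $j$ be the highest level for which $t$ is a level-$j$ time of the stack. Discard layers $j,\dots,0$, and collect the active items that now have no entry in the stack into a pool. For $i=j,\dots,1$, form layer $i$ from the items left in the pool that are not $3^i$-fragile in the current active set. Form layer $0$ from the rest. The order within a layer is arbitrary. Rebuilding is only bookkeeping and does not itself move items.

\paragraph{The maintained list.}
Each active item \emph{uses} one of its two entries. Our list consists of the entries in use in stack $0$, followed by those in use in stack $1$. Each group is ordered as in the list of its stack.

An entry in layer $i$ \emph{expires} at the next level-$i$ time of its stack, which is when it will be discarded. The \emph{rank} of an item is the smaller of the layer numbers of its two entries. After rebuilding both stacks, we perform two steps.
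\begin{enumerate}
\item A newly inserted item, and any active item whose entry in use was just discarded, starts using its entry in stack $0$.
\item For each $1\le i\le H$, consider the items of rank $i$ whose entry in use expires strictly before their other entry. Switch $18(\beta+1)$ of them to the other entry, or all of them if there are fewer.
\end{enumerate}

\subsection{Cost Bound}

\begin{claim}\label{cl:list-cost}
If $S$ is the active set, the maintained list has cost at most $(8\alpha+2)\OPT(S)$.
\end{claim}
\begin{proof}
Fix a stack. Layer $0$ has no ghosts. Consider a nonempty layer $i\ge1$. Let $S_i$ be the active set when it was formed, and let $D_i\subseteq S_i$ be the items deleted since then. We have $|D_i|<3^i$ and $S_i\setminus D_i\subseteq S$. The ghosts of the layer belong to $D_i$ and were not $3^i$-fragile in $S_i$. By Lemma~\ref{lem:fragile}, a forest of length at most $\TSP(S)/(2H)$ connects them to $S$.

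Doubling these $H$ forests and adding an optimal tour of $S$ shows that all entries of the stack have a closed tour of length at most $2\TSP(S)$. The list of the stack therefore costs at most $2\alpha\TSP(S)$, and so does any subsequence of it. The edge between the two groups has length at most $\TSP(S)$. The total is at most $(4\alpha+1)\TSP(S)\le(8\alpha+2)\OPT(S)$.
\end{proof}

\subsection{Recourse Bound}

\begin{claim}\label{cl:rank-size}
At most $2(\beta+1)3^{i+1}$ active items have rank $i$.
\end{claim}
\begin{proof}
For $i=H$, this follows from $n\le3^H$. For $i<H$, fix a stack. At its last level-$(i+1)$ time, only $3^{i+1}$-fragile items were placed in layers $i,\dots,0$, and there are at most $\beta3^{i+1}$ of them. Since that time, or since the start if there was none, these layers have gained only newly inserted items, and fewer than $3^{i+1}$ of them. Summing over the two stacks proves the claim.
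\end{proof}

\begin{claim}\label{cl:no-forced}
If an item has rank $i\ge1$ just before update $T$, then its entry in use is not discarded at time $T$.
\end{claim}
\begin{proof}
Suppose that it is discarded. Then $T$ is a level-$i$ time of one of the stacks. Let $T'$ be the last earlier time that is a level-$i$ time of either stack. It exists because the item has entries in layers $i$ or higher, and $T-T'\ge3^{i-1}$.

Strictly between $T'$ and $T$, no entry in a layer $i$ or higher is created or discarded. So after the rebuilding at time $T'$, the set of items of rank $i$ only shrinks, and their expiry times stay fixed. Step~2 is executed at times $T',\dots,T-1$. It can switch
\[
18(\beta+1)\cdot3^{i-1}=2(\beta+1)3^{i+1}
\]
items of rank $i$ during this period, and it switches none twice. By Claim~\ref{cl:rank-size}, just before update $T$ no item of rank $i$ uses an entry that expires strictly before its other entry. Both entries of our item must therefore expire at $T$. This makes $T$ a level-$i$ time of both stacks, which is impossible.
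\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
The ratio is given by Claim~\ref{cl:list-cost}. In each stack, the entries that survive a rebuilding form a prefix of both the old and the new sequence. The insertion algorithm gives them the same relative order in both. Hence only items that change their entry in use are relocated.

By Claim~\ref{cl:no-forced}, Step~1 relocates only items that had rank $0$, and by Claim~\ref{cl:rank-size} there are $O(\beta)$ of them. Step~2 relocates $O(\beta H)$ items. The total is $O(\log^3 n)$.
\end{proof}

\section{A Fully-Dynamic Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.

\subsection{The instance}

Let $N$ be the power of two with $n/2<N\le n$. Insert the values $0,1/N,\dots,(N-1)/N$ and $n-N$ copies of $1$. Then perform steps $t=0,\dots,N-1$. If $t=\sum_i t_i2^i$ in binary, step $t$ deletes the value $\sum_i t_i2^{-i-1}$ and inserts a copy of $1$. There are at most $4N$ updates in total.

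Let $A_t$ be the array after $t$ steps. It is full, and its expected cost is at most $C$ because $\OPT\le1$. If $T\le N$ is a power of two, any $T$ consecutive steps have distinct residues modulo $T$. They therefore delete exactly one value from each interval $J_i=[i/T,(i+1)/T)$, for $0\le i<T$.

\subsection{The analysis}

An \emph{edge} is a pair of adjacent cells, and its \emph{span} is the closed interval between their values. Fix a power of two $T$ with $8\le T\le n/(36\rho)$, and put
\[
\lambda=\frac{1}{288\rho T},\qquad\Lambda=\frac{128C}{T}.
\]
Let $M_T(t)$ be the total length of the edges of $A_t$ whose length lies in $(\lambda,\Lambda]$.

\begin{lemma}\label{lem:medium}
If the values in $A_t$ and $A_{t+T}$ differ in exactly $W$ cells, then
\[
M_T(t)+M_T(t+T)\ \ge\ \frac12-4\lambda W-\frac{8\,(\cost(A_t)+\cost(A_{t+T}))}{\Lambda T}.
\]
\end{lemma}
\begin{proof}
If $W=n$, the right side is nonpositive because $\lambda\ge1/(8n)$. So assume that some cell is unchanged. Call an edge of either array \emph{touched} if it contains a changed cell. There are at most $4W$ touched edges. Let $U$ be the union of the spans of the touched edges of length at most $\Lambda$. If $U$ has measure more than $1/2$, the inequality follows, since touched edges of length at most $\lambda$ contribute at most $4\lambda W$.

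Otherwise, at least $T/2$ of the intervals $J_i$ contain a point that is outside $U$ and is not the value of any item. Choose such points $z_1<\dots<z_{T/2}$ in distinct intervals. The intervals $(z_1,z_3),(z_3,z_5),\dots$ are disjoint, and there are $T/4-1\ge T/8$ of them. Let $I$ be one of them. It contains a whole $J_i$, so it contains a value deleted between the two arrays, and it contains no inserted value. Hence some cell has its old value in $I$ and its new value outside $I$.

Walk from this cell to the nearest unchanged cell in $A_t$, and then walk back in $A_{t+T}$. This walk uses only touched edges, and its values start in $I$ and end outside $I$. The first edge that leaves $I$ spans an endpoint of $I$, which is not in $U$. So this edge is longer than $\Lambda$ and has one of its values in $I$.

Each edge serves at most two intervals $I$. The two arrays thus have at least $T/16$ edges longer than $\Lambda$. Their total cost is at least $\Lambda T/16$, and the right side is again nonpositive.
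\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Average Lemma~\ref{lem:medium} over $t=0,\dots,N-T$ and take expectations. Note that $T\le N/2$. The number $W$ is at most $T$ plus the recourse of the $T$ intervening steps. The expected total recourse is at most $4\rho N$, so the average of $\mathbb E[W]$ is at most $T+8\rho T\le9\rho T$. Each of the two subtracted terms is then at most $1/8$ on average. It follows that
\[
\sum_{t=0}^{N}\mathbb E[M_T(t)]\ \ge\ \frac12\cdot\frac{N-T+1}{4}\ \ge\ \frac{N}{16}.
\]
Let $Q$ be the smallest power of two that is at least $2^{16}C\rho$. Use $T=Q^k$ for all $k\ge1$ with $Q^{k+1}\le n$. These values of $T$ are admissible, and there are $K\ge\log_Qn-2$ of them. Their ranges $(\lambda,\Lambda]$ are disjoint because $\Lambda/\lambda\le Q$. Summing over them gives $KN/16\le(N+1)C$, so $K\le32C$. Therefore $\log n\le(32C+2)\log Q=O(C\log(2C\rho))$.
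\end{proof}

\section{The Insertion-Only Subroutine}\label{sec:insertion}

This section supplies the subroutine required by Lemma~\ref{lem:reduction}. We have not optimized its constant.

\begin{lemma}\label{lem:insertion}
There is an insertion algorithm of ratio $10^8$ for every metric space.
\end{lemma}

\subsection{Hubs and Tracks}

Items at the same location are kept together and treated as one point. The first point is the \emph{root}. For a later point $z$, let $g(z)>0$ be its distance to the nearest earlier point, and let $R(z)=g(z)/10^4$.

Some points become \emph{hubs}. A hub owns sets of later points, called \emph{tracks}, and the first point placed on a track is its \emph{head}. A new point $z$ is handled by the first applicable rule, with ties broken in a fixed way.
\begin{enumerate}
\item Suppose that a hub $x$ has a track whose head is within $R(x)/10$ of $z$, and that every point $y$ on this track satisfies
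\begin{equation}\label{eq:fit}
d(z,y)\le2\,|d(x,z)-d(x,y)| .
\end{equation}
Then $z$ joins this track.
\item Suppose that $d(z,x)\le R(x)$ for a hub $x$, and that no head of a track of $x$ is within $R(x)/10$ of $z$. Then $z$ starts a new track of $x$.
\item Otherwise, $z$ becomes a hub and is \emph{attached} to its nearest earlier point.
\end{enumerate}

We define the \emph{block} of a point $v$ recursively. It starts with $v$. Next come the blocks of the points on the tracks of $v$, with tracks in order of creation and each track sorted by distance from $v$. Last come the blocks of the hubs attached to $v$, in order of arrival. The output is the block of the root. A new point adds a one-point block and does not change the order of the others.

\begin{claim}\label{cl:hub-cost}
If $\tau(x)$ is the number of tracks of hub $x$, the output costs at most $\sum_x(2\cdot10^4+3\tau(x))R(x)$, where the sum is over hubs.
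\end{claim}
\begin{proof}
The output is a subsequence of a closed walk that traverses each attachment edge twice and, for each track of a hub $x$, goes from $x$ through the sorted track and back. The attachment edge of $x$ has length $10^4R(x)$. Distances from $x$ on one track are at most $1.1R(x)$ and differ by at most $0.2R(x)$. By~\eqref{eq:fit}, the round trip through the track has length at most $2.2R(x)+0.4R(x)\le3R(x)$.
\end{proof}

\subsection{Charging to the Optimal Tour}

Embed the points isometrically in a finite-dimensional $\ell_\infty$ space, and draw an optimal closed tour with straight segments. Call this curve $\Gamma$ and its length $L$. Balls in the analysis are closed.

We maintain a finite family of compact sets, called \emph{pieces}, whose union is $\Gamma$. Each piece $P$ has a weight $w(P)\ge\diam P>0$. Initially the pieces are \emph{raw}: they are short segments subdividing $\Gamma$, each weighted by twice its length. We take them so short that their weights are at most $R(x)/10^4$ for all hubs $x$. The initial total weight is $2L$.

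\emph{Merging} a nonempty family $\mathcal U$ of pieces replaces it by its union, weighted by its diameter. The \emph{gain} of the merge is $w(\mathcal U)-\diam\bigcup\mathcal U$.

Process the hubs in \emph{reverse} order of arrival. For hub $x$, a piece is \emph{near} if it meets $\Ball(x,1.1R(x))$. Merge a family of near pieces with maximum gain, call this value $\gain(x)$, and say that the new piece is \emph{owned} by $x$. The total weight stays nonnegative, so
\begin{equation}\label{eq:total-gain}
\sum_x\gain(x)\le2L .
\end{equation}

We will use the following consequence of connectedness. If an arc of $\Gamma$ joins $u$ to $v$, there is a \emph{chain} along it: distinct pieces $P_1,\dots,P_m$ and points $u=p_0,\dots,p_m=v$ on the arc with $p_{i-1},p_i\in P_i$. The weight of the chain is at least $d(u,v)$. Put $\eta=1/2000$.

\begin{claim}\label{cl:small}
When hub $x$ is processed, every near piece has weight at most $\eta R(x)$. A piece owned by $x$ lies in $\Ball(x,2R(x))$, and so has weight at most $4R(x)$.
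\end{claim}
\begin{proof}
We use induction on the processing order. Raw pieces satisfy the bound. If a near piece is owned by $z$, then $z$ arrived after $x$, so
\[
10^4R(z)=g(z)\le d(z,x)\le1.1R(x)+2R(z).
\]
The piece therefore has weight at most $4R(z)\le\eta R(x)$. In particular, all near pieces lie in $\Ball(x,2R(x))$.
\end{proof}

The main step is the next claim, proved in Appendix~\ref{app:gain}. If no merge gains much, then $\Gamma$ contains a nearly straight stretch running away from $x$. Some later hub on this stretch would then have fit on a track of $x$.

\begin{claim}\label{cl:gain}
Every hub satisfies $\gain(x)\ge\eta R(x)$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:insertion}]
Fix a hub $x$ with at least one track, and write $R=R(x)$. Its heads lie in $\Ball(x,R)$ and are more than $R/10$ apart. From each head, follow $\Gamma$ until the distance from that head is $R/25$. This is possible because $\Gamma$ contains a point at distance $10^4R$ from $x$. The resulting arcs lie in $\Ball(x,1.04R)$ and are more than $R/50$ apart, so by Claim~\ref{cl:small} no piece meets two of them.

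The pieces meeting these arcs have total weight at least $\tau(x)R/25$, and their union has diameter at most $2.1R$. Thus $\tau(x)R\le25(\gain(x)+2.1R)$. This also holds when $\tau(x)=0$. With Claim~\ref{cl:gain}, we get
\[
(2\cdot10^4+3\tau(x))R\le20158R+75\gain(x)\le5\cdot10^7\gain(x).
\]
Claim~\ref{cl:hub-cost} and~\eqref{eq:total-gain} now bound the cost by $10^8L$.
\end{proof}

\section{Putting it Together}\label{sec:together}

Theorem~\ref{thm:list} follows from Lemmas~\ref{lem:reduction} and~\ref{lem:insertion}. Each update of its list can be carried out by $O(\log^3 n)$ list deletions followed by $O(\log^3 n)$ list insertions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Store the list of Theorem~\ref{thm:list} using Lemma~\ref{lem:layout}. By Lemma~\ref{lem:cross}, the ratio is $O(\log n/\log B)$. The worst-case recourse is $O(\log^3 n)\cdot O(B\log^4 n)$. On the line, store the sorted list instead. It has optimal cost and needs one list operation per update.
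\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Store the list of Theorem~\ref{thm:list} using Theorem~\ref{thm:willard}. The array has the same cost as the list, and the worst-case recourse is $O(\log^3 n)\cdot O(\log^2 n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Apply Theorem~\ref{thm:main} with $B$ a small constant times $\rho/\log^7 n$. Since $\rho/\log^7 n\ge\rho^{1/8}$, for large $n$ we have $B\ge2$ and $\log B=\Omega(\log\rho)$. For the lower bound, we may assume $C\le\log n\le\rho$. Then $\log(2C\rho)=O(\log\rho)$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Closing Remarks}

Once the recourse is at least $\log^8 n$, neither general metrics nor worst-case guarantees increase the optimal competitive ratio by more than a constant factor. Space does matter: with poly-logarithmic recourse, the ratio is $\Theta(\log n/\log\log n)$ in $n$ cells and constant in $(1+\eps)n$ cells.

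Our bounds do not determine the tradeoff for very small recourse. On the line, what is the least worst-case recourse that permits a poly-logarithmic ratio? For tours, can the $O(\log^3 n)$ relocations in Theorem~\ref{thm:list} be reduced to $O(1)$? It would also be interesting to determine the ratio with $n+s$ cells when $s=o(n)$.

\section*{AI Methodology}

The proofs and the text of this paper were produced by an AI system. They have not been checked by a human referee or a proof assistant.

\begin{thebibliography}{99}

\bibitem{AABKKT26} A.~Aamand, M.~Abrahamsen, S.~Bartlmae, A.~Khan, L.~Kleist, and C.~D.~T\'oth. Online geometric packing through online TSP scheduling. arXiv:2607.22179, 2026.

\bibitem{AABK23} A.~Aamand, M.~Abrahamsen, L.~Beretta, and L.~Kleist. Online sorting and translational packing of convex polygons. In \emph{SODA}, 2023.

\bibitem{ABBKK24} M.~Abrahamsen, I.~O.~Bercea, L.~Beretta, J.~Klausen, and L.~Kozma. Online sorting and online TSP: randomized, stochastic, and high-dimensional. In \emph{ESA}, 2024.

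\bibitem{ABDPVZ26} Y.~Azar, S.~Bhore, D.~Dey, D.~Panigrahi, O.~Vardi, and I.~Zhang. Online and fully-dynamic sorting. arXiv:2611.20473, 2026.

\bibitem{APV26} Y.~Azar, D.~Panigrahi, and O.~Vardi. Online metric TSP: beyond the $\sqrt n$ barrier. In \emph{ICALP}, 2026. arXiv:2608.07369.

\bibitem{BS80} J.~L.~Bentley and J.~B.~Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.

\bibitem{Ber25} C.~Bertram. Online metric TSP. In \emph{ESA}, 2025.

\bibitem{DS21} G.~C.~David and R.~Schul. A sharp necessary condition for rectifiable curves in metric spaces. \emph{Rev. Mat. Iberoam.}, 37, 2021.

\bibitem{Fre83} G.~N.~Frederickson. Implicit data structures for the dictionary problem. \emph{J. ACM}, 30(1), 1983.

\bibitem{GKSS10} I.~Gorodezky, R.~D.~Kleinberg, D.~B.~Shmoys, and G.~Spencer. Improved lower bounds for the universal and a priori TSP. In \emph{APPROX}, 2010.

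\bibitem{GGK16} A.~Gu, A.~Gupta, and A.~Kumar. The power of deferral: maintaining a constant-competitive Steiner tree online. \emph{SIAM J. Comput.}, 45(1), 2016.

\bibitem{GK14} A.~Gupta and A.~Kumar. Online Steiner tree with deletions. In \emph{SODA}, 2014.

\bibitem{IKR81} A.~Itai, A.~G.~Konheim, and M.~Rodeh. A sparse table implementation of priority queues. In \emph{ICALP}, 1981.

\bibitem{Jon90} P.~W.~Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102, 1990.

\bibitem{MSVW16} N.~Megow, M.~Skutella, J.~Verschae, and A.~Wiese. The power of recourse for online MST and TSP. \emph{SIAM J. Comput.}, 45(3), 2016.

\bibitem{MS80} J.~I.~Munro and H.~Suwanda. Implicit data structures for fast search and update. \emph{J. Comput. Syst. Sci.}, 21(2), 1980.

\bibitem{Oki92} K.~Okikiolu. Characterization of subsets of rectifiable curves in $\mathbb R^n$. \emph{J. London Math. Soc.}, 46, 1992.

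\bibitem{OvL81} M.~H.~Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inf. Process. Lett.}, 12(4), 1981.

\bibitem{RSL77} D.~J.~Rosenkrantz, R.~E.~Stearns, and P.~M.~Lewis~II. An analysis of several heuristics for the traveling salesman problem. \emph{SIAM J. Comput.}, 6(3), 1977.

\bibitem{Wil92} D.~E.~Willard. A density control algorithm for doing insertions and deletions in a sequentially ordered file in a good worst-case time. \emph{Inf. Comput.}, 97(2), 1992.

\end{thebibliography}

\appendix

\section{Omitted Proof from Section~\ref{sec:insertion}}\label{app:gain}

\begin{proof}[Proof of Claim~\ref{cl:gain}]
Rescale so that $R(x)=1$, and write $f(\cdot)=d(x,\cdot)$. Suppose that the claim fails. Then every nonempty family $\mathcal U$ of near pieces satisfies
\begin{equation}\label{eq:tight}
w(\mathcal U)\le\diam\textstyle\bigcup\mathcal U+\eta .
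\end{equation}
By Claim~\ref{cl:small}, each near piece has weight at most $\eta$.

\medskip\noindent\textbf{A nearly straight chain.}
Follow $\Gamma$ from $x$ until $f$ first equals $1$. Take a chain $P_1,\dots,P_m$ along this arc, with points $x=p_0,\dots,p_m$, and call it the \emph{spine}. Put $w_i=w(P_i)$ and $s_i=w_1+\dots+w_i$, so that $s_m\ge1$.

The union of the spine has diameter at most $\max_{i,j}d(p_i,p_j)+2\eta$. By~\eqref{eq:tight}, there are $i\le j$ with $d(p_i,p_j)\ge s_m-3\eta$. Since $d(p_i,p_j)\le s_j-s_i$, we get $s_i+(s_m-s_j)\le3\eta$. The triangle inequality now gives $1=d(p_0,p_m)\ge s_m-6\eta$. Define
\[
e_i=w_i-\bigl(f(p_i)-f(p_{i-1})\bigr)\ge0 .
\]
Then $\sum_ie_i=s_m-1\le6\eta$. If $P_i$ is raw, then $e_i\ge w_i/2$.

\medskip\noindent\textbf{Little lies off the spine.}
Choose $c$ with $|s_c-0.5|\le\eta$, and put $p=p_c$. Let $\mathcal L$ be the family of pieces meeting $\Ball(p,0.4)$. These pieces are near, so $w(\mathcal L)\le0.8+3\eta$ by~\eqref{eq:tight}. The family $\mathcal L$ includes every $P_i$ for which $[s_{i-1},s_i]$ meets $[s_c-0.4,s_c+0.4]$, and these have total weight at least $0.8$. So the pieces of $\mathcal L$ outside the spine have total weight at most $3\eta$.

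Group these pieces into the connected components of their intersection graph. Assign each component that meets a spine piece to one such piece. Let $b_i$ be the weight assigned to $P_i$, so that $\sum_ib_i\le3\eta$. We claim:
\begin{equation}\label{eq:attach}
\text{if }y\in\Gamma\text{ and }d(y,p)\le0.35,\text{ then }d(y,P_k)\le b_k\text{ for some }k.
\end{equation}
To see this, follow $\Gamma$ from $y$ until the distance from $p$ is $0.4$. A chain along this arc lies in $\mathcal L$ and has weight at least $0.05>3\eta$, so it contains a spine piece. Thus $y$ lies in a spine piece or in an assigned component. The diameter of a component is at most its weight, which proves~\eqref{eq:attach}.

\medskip\noindent\textbf{A good index.}
Call an interval $I$ of indices \emph{bad} if $\sum_{i\in I}(e_i+b_i)>\frac1{10}\sum_{i\in I}w_i$. By Fact~\ref{fact:cover}, the indices that lie in bad intervals have total weight at most $2\cdot10\cdot9\eta=0.09$. The indices $j$ for which $[s_{j-1},s_j]$ meets $[0.45,0.55]$ have total weight at least $0.1$. Fix such a $j$ that lies in no bad interval. The piece $P_j$ is not raw, since otherwise $\{j\}$ would be bad.

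Let $I_i$ be the interval of indices with ends $i$ and $j$, and let $\ell_i=\sum_{l\in I_i}w_l$. Every point of $P_i$ is within $\ell_i$ of $p_j$.

\medskip\noindent\textbf{Choosing a later hub.}
Call $i$ a \emph{candidate} if $P_i$ is owned by a hub $z_i$ and $\ell_i\le g(z_i)/10$. The index $j$ is a candidate, because $\ell_j=w_j\le4g(z_j)/10^4$. Among the candidates, choose one with $g(z_i)$ largest, and write $z=z_i$ and $g=g(z)$. By Claim~\ref{cl:small},
\[
d(z,p_j)\le2R(z)+g/10\le0.11g .
\]
The hub $z$ arrived after $x$, so $g\le f(z)\le0.11g+0.55+\eta$. Hence $g\le0.62$, $d(z,p_j)\le0.07$ and $f(z)<1$.

When $z$ arrived, neither Rule~1 nor Rule~2 applied. So $x$ had a track whose head was within $0.1$ of $z$, and this track contained a point $y$ with
\begin{equation}\label{eq:conflict}
d(z,y)>2\,|f(z)-f(y)| .
\end{equation}
We have $d(y,z)\le0.2$, and $d(y,z)\ge g$ because $y$ arrived before $z$.

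\medskip\noindent\textbf{The contradiction.}
Since $d(p_j,p)\le0.05+2\eta$, we have $d(y,p)\le0.2+0.07+0.051<0.35$. Take $k$ from~\eqref{eq:attach}, and put $\ell=\ell_k>0$. The interval $I_k$ is not bad, so
\begin{equation}\label{eq:good}
b_k+\sum_{l\in I_k}e_l\le0.1\ell .
\end{equation}
In particular $d(y,p_j)\le1.1\ell$, and so $g\le d(y,z)\le1.1\ell+0.11g$. This gives
\[
g\le1.25\ell,\qquad d(z,p_j)\le0.14\ell,\qquad d(y,z)\le1.24\ell .
\]

Next, both $w_j$ and $w_k$ are at most $0.01\ell$. Indeed, a raw piece or the piece of a candidate has weight at most $4g/10^4\le0.01\ell$. In the remaining case, $P_k$ is owned and $k$ is not a candidate. Then $g(z_k)<10\ell$, and $w_k\le4g(z_k)/10^4\le0.01\ell$.

Sum the identity $f(p_l)-f(p_{l-1})=w_l-e_l$ over all indices of $I_k$ except the smallest. This yields
\[
|f(p_k)-f(p_j)|\ge0.99\ell-\sum_{l\in I_k}e_l .
\]
Using $d(y,p_k)\le b_k+0.01\ell$, the bound on $d(z,p_j)$, and~\eqref{eq:good}, we obtain
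\[
|f(y)-f(z)|\ge0.98\ell-0.1\ell-0.14\ell=0.74\ell .
\]
Therefore $d(y,z)\le1.24\ell<2\,|f(y)-f(z)|$, contradicting~\eqref{eq:conflict}.
\end{proof}

\end{document}
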